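\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{teo}{Theorem}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}

\title{On the existence of orbits satisfying conormal boundary conditions for non-convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Overview of the problem.}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq1$ and let $\sigma$ be a closed 2-form on $M$. We give $T^*M$ the twisted symplectic form $\omega=dp\wedge dq+\pi^*\sigma$ and define Hamiltonian vector fields by $\omega(X_H,\cdot)=-dH$. For $i=0,1$ let $Q_i\subseteq M$ be a closed connected submanifold and let $\vartheta_i$ be a primitive of $\sigma|_{Q_i}$. The shifted conormal bundles
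$$L_i:=\big\{(q,p)\ \big|\ q\in Q_i,\ p|_{T_qQ_i}+\vartheta_i=0\big\}$$
are Lagrangian. A \emph{chord} of $H$ is an orbit $z:[0,T]\to T^*M$ of $X_H$ with $T>0$, $z(0)\in L_0$ and $z(T)\in L_1$.

For Tonelli Hamiltonians, Asselle \cite{As15,As16} found chords on almost every energy level above an explicit threshold, under topological assumptions on the space of paths from $Q_0$ to $Q_1$. Fiberwise convexity enters his proofs twice. It provides a Lagrangian action, and it makes the constant paths the floor of a valley around which one can set up a mountain pass.

We ask whether the conclusion depends on convexity at all. Without convexity the levels are arbitrary hypersurfaces, which need neither enclose the zero section nor project onto $M$. For $Q_0=Q_1$ the question therefore contains Arnold's chord conjecture for the Legendrians that a conormal bundle cuts on arbitrary hypersurfaces of contact type.

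We assume throughout that $Q_0$ and $Q_1$ intersect cleanly in a non-empty connected manifold $Z$, and that $\vartheta_0=\vartheta_1$ on $TZ$. The case $Q_0=Q_1$ is included. Then $L_0$ and $L_1$ intersect cleanly in an affine bundle $C$ over $Z$. We denote by $P$ the component of the space of paths from $Q_0$ to $Q_1$ which contains the constant paths $Z$, and we set
$$\tau_H(k):=\inf\big\{T>0\ \big|\ H^{-1}(k)\text{ contains a chord of time }T\big\}\in[0,+\infty].$$

\subsection{Chords on almost every energy level.}

\begin{teo}
Suppose that one of the following holds.
\begin{enumerate}
\item The form $\sigma$ does not vanish on $\pi_2(M)$.
\item $Z$ is a point and $P$ is not contractible.
\item $Q_0=Q_1=Q$, and the Hurewicz map $\pi_l(M)\to H_l(M,Q;\mathbb Q)$ is non-zero for some $l\geq2$.
\item $Q_0=Q_1=Q$ can be contracted to a point in $M$, in such a way that $\int_D\sigma=\int_{\partial D}\vartheta_0$ for each disc $D$ swept by a loop of $Q$.
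\end{enumerate}
Then there is a constant $A$, depending only on $M,g,\sigma,Q_i,\vartheta_i$, with the following property. If $H:T^*M\to\R$ is any smooth function, $\{H\leq k_1\}\subseteq\{|p|<R\}$ and $k_0:=\inf_CH<k_1$, then
\begin{equation}\label{main}
\int_{k_0}^{k_1}\tau_H(k)\,dk\ \leq\ A\,(1+R).
\end{equation}
In particular, if $H$ is proper and bounded from below, then almost every level $H^{-1}(k)$ with $k>\min_CH$ carries a chord.
\end{teo}

The flux condition in (4) is automatic if $Q$ is simply connected, or if $\sigma$ and $\vartheta_0$ vanish. For $Q_0=Q_1$ the threshold $\min_CH$ is optimal, since lower levels miss $L_0$. In three situations no further topological assumption remains.

\begin{cor}\label{cor1}
Let $H$ be smooth, proper and bounded from below.
\begin{enumerate}
\item[(a)] For every $M$, every $\sigma$ and every $x\in M$, almost every level which meets $T_x^*M$ carries an orbit that starts on this fiber and returns to it.
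\item[(b)] If $M$ is simply connected and $\sigma$ is not exact, then for all $Q_0,Q_1$ as above almost every level above $\min_CH$ carries a chord.
\item[(c)] If $M=S^n$ and $\sigma=0$, then for every closed connected $Q\neq S^n$ almost every level which meets $N^*Q$ carries a chord of $N^*Q$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor2}
Let $L=L_0=L_1$ be as in the theorem.
\begin{enumerate}
\item[(a)] Bounded open subsets of $(T^*M,\omega)$ have finite Hofer--Zehnder capacity relative to $L$, in the sense of \cite{LR}.
\item[(b)] Let $\Sigma$ be the smooth boundary of a compact domain, with $\Sigma\cap L\neq\emptyset$. If a Liouville vector field defined near $\Sigma$ is transverse to $\Sigma$ and tangent to $L$, then the Legendrian $\Sigma\cap L$ has a Reeb chord.
\end{enumerate}
\end{cor}

Bro\'ci\'c, Cant and Shelukhin \cite{BCS} proved the chord conjecture for all conormal bundles, when $\sigma=0$ and the hypersurface is fiberwise star-shaped. Lisi and Rieser \cite{LR} derived almost existence of chords from the finiteness of their capacity. Rodrigues \cite{Ro} gave a homological criterion for almost existence of chords in Liouville domains; for $\sigma=0$ and $Q_0=Q_1$ this is the work closest to ours. In the situation of (1), Groman and Merry \cite{GM} obtained almost existence of magnetic chords when $Q_0=Q_1$, $\sigma|_{Q_0}=0$ and $H_*(Q_0)\to H_*(M)$ is injective.

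Two questions are not settled here. We do not decide which individual levels carry chords, beyond Corollary \ref{cor2}. We also do not treat all pairs $(Q_0,Q_1)$: when $\dim Z>0$ we do not know whether it is enough that $P$ be non-contractible, as it is above the threshold of \cite{As15} in the Tonelli case. Some assumption is needed, as the two coordinate circles of a flat 2-torus show.

We now describe the proof, which uses no holomorphic curves. We discretize the Hamiltonian action, in the spirit of Viterbo \cite{Vi}. The constant paths, with arbitrary momenta, form a cycle of non-positive action which links a small sphere of positive action, as in Hofer--Viterbo \cite{HV}. We then choose coefficients in which this cycle bounds. The idea of killing the fundamental class by twisting is due to Albers, Frauenfelder and Oancea \cite{AFO}, and for differential graded coefficients to Barraud, Damian, Humili\`ere and Oancea \cite{BDHO}. A quantitative form of Struwe's monotonicity argument \cite{St} then gives \eqref{main}.

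Two further points need an argument. First, the action is multivalued, and the constant solutions may have a dense set of critical values. We exclude them by dimension, after truncating the coefficients. Second, for a point in an aspherical manifold the cycle need not bound. There we play two minimax values against each other, using a loop and its inverse; this is related to Irie's use of the loop product \cite{Ir}.

\section{The variational setting}

In this section we define the discrete action, describe it near the constant solutions and study its critical sequences. We fix $H,k_0,k_1,R$ as in the theorem and put $r:=\dim Z$.

\subsection{The discrete action.}

We take $P$ to consist of $H^1$-paths. It carries the closed 1-form
$$\xi\longmapsto\int\sigma(\xi,\gamma')\,ds+\vartheta_1(\xi(1))-\vartheta_0(\xi(0)),$$
which vanishes on $TZ$. Let $\widehat P\to P$ be the smallest connected cover on which this form has a primitive $\Phi$. Then $Z$ lifts to $\widehat P$, and $\Phi$ is constant on each lift. We identify $Z$ with one of its lifts and normalize $\Phi|_Z=0$. The union of the lifts on which $\Phi<0$ is denoted by $Z_-$.

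Let $\ell>0$ be a constant. It will be chosen in Section \ref{value} or \ref{asph}, independently of $H$ and $R$. Fix a smooth non-decreasing function $\chi\geq0$ which vanishes on $[0,R]$ and satisfies $\chi(x)\geq(\ell+1)(x-R-1)$, with equality for large $x$. We call $K=\varphi\circ H$ \emph{admissible} if $\varphi$ is smooth, non-decreasing, zero on $(-\infty,k_0]$ and constant on $[k_1,+\infty)$.

Let $N$ be a large integer and let $N'\in\{N,2N\}$; the value $2N$ is needed only in Section \ref{asph}. Fix $\rho>0$ smaller than the injectivity radius. Consider the geodesic polygons $(q_0,\dots,q_{N'})$ which lie in $P$ and have sides shorter than $\rho$. Let $X$ be the vector bundle over this manifold of polygons whose fiber consists of the covectors $p_j\in T^*_{q_j}M$, $0\leq j<N'$. Let $\widehat X$ be the cover induced by $\widehat P$. We write $z_j=(q_j,p_j)$ and $v_j=\exp_{q_j}^{-1}q_{j+1}$, and for admissible $K$ we define $F_K:\widehat X\to\R$ by
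$$F_K:=\Phi+\sum_{j<N'}\Big[\langle p_j,v_j\rangle-\frac1NG_j(z_j)\Big],\qquad
G_j:=\begin{cases}\chi(|p|)+K& j<N,\\ \chi(|p|)& j\geq N.\end{cases}$$
The differential $dF_K$ descends to $X$, and $K\leq K'$ implies $F_{K'}\leq F_K$. Over polygons with all $|v_j|\leq\ell/N$ we have
\begin{equation}\label{upper}
F_0\leq\Phi+2\ell(R+1),\qquad F_0-\Phi\to-\infty\ \text{ uniformly as }\max_j|p_j|\to\infty .
\end{equation}

We use the Levi-Civita connection, and denote by $\Pi$ parallel transport along a side. The derivatives of $v_j$ in $q_j$ and in $q_{j+1}$ are $-\mathrm{Id}$ and $\Pi^{-1}$, up to $O(|v_j|^2)$. Hence the vertical derivative of $F_K$ in $p_j$, and the horizontal derivative in $q_j$ for $0<j<N'$, are
\begin{align}
\partial_{p_j}F_K&=v_j-\tfrac1N\nabla_pG_j(z_j),\label{dp}\\
\partial_{q_j}F_K&=\Pi p_{j-1}-p_j-\tfrac1N\nabla_qG_j(z_j)-\tfrac12\sigma(\Pi v_{j-1}+v_j,\cdot)+e_j,\label{dq}
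\end{align}
where $e_j=O\big((1+|p_{j-1}|+|p_j|)(|v_{j-1}|^2+|v_j|^2)\big)$. At the two ends, for bounded momenta,
\begin{equation}\label{ends}
\begin{aligned}
\partial_{q_0}F_K&=-\big(p_0+\tfrac1N\nabla_qG_0(z_0)\big)\big|_{TQ_0}-\vartheta_0+O(|v_0|),\\
\partial_{q_{N'}}F_K&=\Pi p_{N'-1}\big|_{TQ_1}+\vartheta_1+O(|v_{N'-1}|).
\end{aligned}
\end{equation}

We give $X$ the Sasaki metric plus $d\psi^2$, where $\psi$ is a proper function of the polygon which vanishes when all sides are at most $\rho/2$. This metric is complete, and the added term does not change the length of vertical vectors.

\subsection{The constant solutions.}

Let $U\subseteq\widehat X$ be the part of the bundle over the constant polygons $Z$. It has dimension
$$d:=r+nN',$$
and $F_K\leq0$ on $U$. We embed $C$ in $U$ by letting all $z_j$ be equal, and we put $C_\kappa:=C\cap\{H\leq\kappa\}$. We regard $C$ also as a subset of $X$.

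\begin{lemma}\label{const}
Let $\kappa\in[k_0,k_1]$, and let $K=\varphi\circ H$ be admissible with $\varphi(\kappa)=0$.
\begin{enumerate}
\item Through each $z\in C_\kappa$ there is a closed disc $\Delta\subseteq\widehat X$ of codimension $d$, transverse to $U$, with $F_K>0$ on $\Delta\setminus\{z\}$.
\item $C_\kappa$ has an open neighborhood $\cN\subseteq X$ with the following property. If $\widehat\cN\subseteq\widehat X$ is its preimage and $c\in\R$, then $(\widehat\cN,\widehat\cN\cap\{F_K<c\})$ is weakly equivalent to a pair consisting of a $d$-manifold and an open subset of it.
\end{enumerate}
\end{lemma}

\begin{proof}
We work where all $|p_j|<R$. There $F_0$ vanishes on $U$. Along $U$ its derivative in the direction of a variation $(\xi_j)$ of the polygon is
$$\sum_j\langle p_j,\xi_{j+1}-\xi_j\rangle+\vartheta_1(\xi_{N'})-\vartheta_0(\xi_0).$$
Since the intersection is clean, all differences $\xi_{j+1}-\xi_j$ vanish only if $\xi$ is tangent to $Z$. So this derivative, seen as a section of the conormal bundle of $U$, is affine and surjective in the $p_j$. Its zero set is $C$. Therefore $C$ is a non-degenerate critical manifold of $F_0$, whose index and coindex both equal $\operatorname{codim}U$. Split its normal bundle as $\nu^-\oplus\nu^+$ according to the sign of the Hessian. The total space of $\nu^-$ has dimension $d$.

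The function $K$ vanishes to infinite order on $\{H\leq\kappa\}$, so $F_K$ and $F_0$ have the same 2-jet along $C_\kappa$. The Hessian vanishes on $TU$, so $\nu^+$ is transverse to $U$. A small disc tangent to $\nu^+_z$ proves (1).

For (2), let $\cN$ be a tubular neighborhood, formed by products of small discs in $\nu^-$ and $\nu^+$, over a small neighborhood of the compact set $C_\kappa$ in $C$. We may assume that $F_K$ is convex on each $\nu^+$-disc. Projection along these discs maps $\widehat\cN$ to a $d$-manifold. Both $\widehat\cN$ and $\widehat\cN\cap\{F_K<c\}$ are open sets with convex fibers, so the projection is a homotopy equivalence from each of them to its image.
\end{proof}

\subsection{Critical sequences.}

We say that an interval $[\kappa,\kappa+\varepsilon]\subseteq[k_0,k_1]$ is \emph{$T$-free} if it contains no critical value of $H|_C$ and its levels carry no chord of time at most $T$.

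\begin{lemma}\label{short}
Suppose that orbits of $X_H$ of times $T_m>0$, with $T_m\to0$, converge to a point $z$. Suppose also that they start at distance $o(T_m)$ from $L_0$ and end at distance $o(T_m)$ from $L_1$. Then $z$ is a critical point of $H|_C$.
\end{lemma}

\begin{proof}
Clearly $z\in C$. In a chart in which $L_0$ and $L_1$ are linear subspaces, the difference quotients show that $X_H(z)\in T_zL_0+T_zL_1$. This space is the symplectic orthogonal of $T_zC$.
\end{proof}

Fix a $T$-free interval $[\kappa,\kappa+\varepsilon]$ and an admissible $K=\varphi\circ H$ with $\varphi(\kappa+\varepsilon)=0$. Let $b:\R\to[0,1]$ be smooth, equal to $0$ below $\kappa$ and to $1$ above $\kappa+\varepsilon$, with $0<b'\leq2/\varepsilon$ in between. We put
\begin{equation}\label{family}
I:=\frac1N\sum_{j<N}b(H(z_j)),\qquad F^s:=F_{K+s\,b\circ H}=F_K-sI,\qquad 0\leq s\leq\frac{T\varepsilon}2 .
\end{equation}
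The function $I:X\to[0,1]$ is Lipschitz.

\begin{prop}\label{ps}
If $N$ is large enough, the following holds for every $s\in(0,T\varepsilon/2]$. Each sequence in $\{I\leq1/2\}\subseteq X$ along which $\|dF^s\|\to0$ has a subsequence converging to a point of $C_\kappa$.
\end{prop}

\begin{proof}
All implied constants are independent of $N$ and $s$. The gradients of the $G_j$ are bounded. If $\|dF^s\|\leq1/N$, then \eqref{dp} gives $v_j=O(1/N)$, so the metric is the Sasaki metric at this point. By \eqref{dq}, each of $|p_{j-1}|$ and $|p_j|$ is at most $1+O(N^{-2})$ times the other, plus $O(1/N)$. If moreover $I\leq1/2$, there is $j_*<N$ with $b(H(z_{j_*}))\leq1/2$, and so $|p_{j_*}|<R$. Hence all momenta are bounded, and our sequence has a subsequence converging to a zero of $dF^s$ in $\{I\leq1/2\}$.

Consider such a zero. Its consecutive points $z_j$ are $O(1/N)$ apart. For $j<N$ put $t_j:=s\,b'(H(z_j))/N\in[0,T/N]$. As long as $H(z_j)<\kappa+\varepsilon$, we have $\frac1NdG_j(z_j)=t_j\,dH(z_j)$. In this range \eqref{dp} and \eqref{dq} read, in local coordinates,
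$$z_j-z_{j-1}=t_{j-1}X_H(z_{j-1})+O\big(|t_j-t_{j-1}|+t_{j-1}^2+t_j^2\big).$$
In particular $z_j-z_{j-1}=O(t_{j-1}+t_j)$. Since $b''$ is bounded, this implies $|t_j-t_{j-1}|=O((t_{j-1}+t_j)/N)$. Therefore
\begin{equation}\label{euler}
t_j=\big(1+O(1/N)\big)t_{j-1},\qquad z_j-z_{j-1}=t_{j-1}X_H(z_{j-1})+O(t_{j-1}/N).
\end{equation}
So $H$ changes by $O(N^{-2})$ at each step. Proceeding from $j_*$ in both directions, we see that for large $N$ the inequality $H(z_j)<\kappa+\varepsilon$ and the relations \eqref{euler} hold for all $j<N$. If $N'=2N$, then $z_N$ is $O(t_{N-1})$-close to $z_{N-1}$, and the later points coincide with $z_N$, because $\chi$ vanishes near them.

Let $T':=t_0+\dots+t_{N-2}\leq T$. By \eqref{euler} every $t_j$ is $O(T'/N)$. By Gronwall's lemma, the orbit of $X_H$ through $z_0$ arrives at time $T'$ within distance $O(T'/N)$ of $z_{N-1}$. By \eqref{ends}, this orbit starts within $O(T'/N)$ of $L_0$ and ends within $O(T'/N)$ of $L_1$.

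Suppose that zeros with $T'>0$ exist for arbitrarily large $N$. Then $t_0>0$, so $H(z_0)\in[\kappa,\kappa+\varepsilon]$. Pass to a subsequence along which $z_0$ and $T'$ converge. If the limit of $T'$ is positive, we obtain a chord of time at most $T$. If it is zero, Lemma \ref{short} gives a critical value of $H|_C$ in the interval. Both are excluded. So for large $N$ all $t_j$ vanish, and the zero is a point $z\in C$ with $b'(H(z))=0$ and $b(H(z))\leq1/2$. This means that $H(z)\leq\kappa$.
\end{proof}

The same proof applies to the other components of the space of paths from $Q_0$ to $Q_1$. These contain no constant paths, so in them no such sequence exists.

\section{The minimax class}

Here we show that the fundamental class of $Z$ bounds for suitable coefficients, and we define the corresponding minimax value. In this section we leave out the case in which $Q_0=Q_1$ is a point and $M$ is aspherical. It is treated in Section \ref{asph}.

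\subsection{Coefficient systems.}

By a \emph{coefficient system} on a connected space $Y$ we mean a local system of chain complexes, that is, a differential graded module over $C_*(\Omega Y)$; see \cite{BDHO,BDHO2}. We use the following standard facts.

Homology with such coefficients is homotopy invariant and has exact sequences, excision, compact supports, the Thom isomorphism and Poincar\'e duality. The chains on the fibers of a fibration $E\to Y$ form a coefficient system whose homology is $H_*(E)$. Every system $\cL$ maps to its truncation $\tau_{\leq0}\cL$, whose stalks have the same homology in degrees $\leq0$ and none in positive degrees. If $\cL=\tau_{\leq0}\cL$, and $W'$ is open in a $d$-manifold $W$, then the spectral sequence with $E^2_{a,b}=H_a(W,W';H_b\cL)$ gives
\begin{equation}\label{dim}
H_{d+1}(W,W';\cL)=0 .
\end{equation}
For $u\in H_r(Z;\cL)$ and $x\in Z$, we write $u\cdot x$ for the image of $u$ in $H_r(Z,Z\setminus\{x\};\cL)\cong H_0(\cL_x)$. Since $Z$ is connected, whether it vanishes does not depend on $x$.

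\subsection{Making the constant paths bound.}

\begin{prop}\label{class}
There are a coefficient system $\cL=\tau_{\leq0}\cL$ on $\widehat P$ and a class $u\in H_r(Z;\cL)$ such that $u\cdot x\neq0$ and $u$ vanishes in $H_r(\widehat P,Z_-;\cL)$.
\end{prop}

\begin{proof}
Truncation preserves both properties of $u$, so we may ignore the condition $\cL=\tau_{\leq0}\cL$. We go through the four cases of the theorem.

\smallskip
\emph{Case 1.} Take $\cL=\Z/2$ and $u=[Z]$. A sphere with non-zero flux defines a loop in the identity component $\Omega_0M\subseteq P$ of the loop space at a point of $Z$. After reversing it if necessary, this loop gives a deck transformation $t$ of $\widehat P$ which lowers $\Phi$.

Consider the endpoint fibration $\widehat P\to Q_0\times Q_1$. One component of its fiber is a cover of the H-space $\Omega_0M$. The map $t$ preserves this component and is homotopic to the identity on it. The monodromy commutes with $t$ and permutes the components of the fiber transitively. Thus $t$ acts trivially on the homology of the fiber. By the Serre spectral sequence, $(1-t)^m=0$ on $H_*(\widehat P)$ for $m>\dim(Q_0\times Q_1)$. Expanding $(1-t)^m[Z]=0$ expresses $[Z]$ through classes carried by $Z_-$.

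\smallskip
\emph{Case 2.} If $\widehat P\neq P$, then $Z_-\neq\emptyset$ and the class of the point $Z$ will do. Otherwise, since $P$ is not contractible, the H-space $\Omega P$ has a non-zero reduced integral homology class $u$. Let $\cL$ be the system of the path fibration of $P$, shifted so that $u$ has degree zero. The total space of this fibration is contractible, so $u$ vanishes in $H_0(P;\cL)$.

\smallskip
\emph{Case 3.} By Case 1 we may assume that $\sigma$ vanishes on $\pi_2(M)$. Let $a:S^l\to M$ be non-zero in $H_l(M,Q;\mathbb Q)$ and put $Y:=\Omega^\infty\Sigma^\infty S^l$. Rationally, stable cohomotopy is cohomology. So there is a map $h:(M,Q)\to(Y,*)$ such that $h\circ a$ is a non-zero element of $\pi_l(Y)=\Z$. Take coefficients in a prime field of odd characteristic not dividing this integer.

The image of $\widetilde H_*(\Omega^2S^l)\to H_*(\Omega^2Y)$ then contains a class $y$ which is not nilpotent for the Pontryagin product. For $l=2$ take the difference of two components. For even $l>2$ take the bottom class. For odd $l$ take the Bockstein of the first Dyer--Lashof operation on the bottom class. In the last two cases $y$ is a polynomial generator of $H_*(\Omega^\infty\Sigma^\infty S^{l-2})$; see \cite[I.4 and III.3]{CLM}.

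Let $E$ be the homotopy fiber of the map $\widehat P\to\Omega Y$ induced by $h$. It is a principal $\Omega^2Y$-fibration over $\widehat P$, equal to $Q\times\Omega^2Y$ over $Z=Q$. Let $M'$ be the homotopy fiber of $h$. Since $\sigma$ vanishes on $\pi_2(M)$, the fiber of $E\to Q\times Q$ is made of copies of components of $\Omega M'$. The action of $\Omega^2Y$ on it is through the map $\Omega^2Y\to\Omega M'$, which is null-homotopic on $\Omega^2M$. Hence $y$ acts as zero on the homology of this fiber.

By the Serre spectral sequence, $y^{2r+1}$ acts as zero on the homology of $E$, twisted by the orientation system of the first factor $Q$. So $u:=[Q]\times y^{2r+1}$ vanishes there, while $u\cdot x=\pm y^{2r+1}\neq0$. Take for $\cL$ the system of $E\to\widehat P$, twisted and shifted accordingly.

\smallskip
\emph{Case 4.} If $Q$ is a point, then $M$ is not aspherical by our standing exclusion, and we are in Case 2. So let $r\geq1$. Let $\mathcal A$ be the system of the path fibration of $Q$, and let $f:\mathcal I\to\mathcal A$ be the homotopy fiber of the augmentation $\mathcal A\to\Z$. On the homology of stalks, $f$ is the inclusion $\widetilde H_*(\Omega Q)\to H_*(\Omega Q)$. This map is non-zero, because a closed manifold of positive dimension is not contractible. Let $o$ be the orientation system of $Q$, and on $Q\times Q$ put
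$$\cL':=\Hom(\mathrm{pr}_0^*\mathcal I,\mathrm{pr}_1^*\mathcal A)\otimes\mathrm{pr}_0^*o ,$$
where $\Hom$ is derived. By Poincar\'e duality, the $r$-th homology of the diagonal with coefficients in $\cL'$ is the group $[\mathcal I,\mathcal A]$ of homotopy classes of morphisms. Let $u$ correspond to $f$. Then $u\cdot x=\pm f_x\neq0$.

Since $Q$ is a finite complex, taking chains along the second factor commutes with $\Hom(\mathcal I_x,\cdot)$. Also $C_*(Q;\mathcal A)\simeq\Z$. Thus $H_r(Q\times Q;\cL')=[\mathcal I,\Z]$, and the inclusion of the diagonal acts by composition with the augmentation. It sends $f$ to zero.

Let $\cL$ be the pull-back of $\cL'$ to $\widehat P$ by the endpoint map. If $\gamma_x$ is the track of $x$ under the contraction, then $(x,x')\mapsto\gamma_x*\gamma_{x'}^{-1}$ is a section of $P\to Q\times Q$. By the flux condition it lifts to $\widehat P$. We choose the lift whose restriction to the diagonal is homotopic, with fixed endpoints, to the inclusion of $Z$. Hence $u$ vanishes in $H_r(\widehat P;\cL)$.
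\end{proof}

\subsection{The minimax value.}\label{value}

Take $N'=N$. From now on, homology of subsets of $\widehat X$ has coefficients in the pull-back of $\cL$, twisted by the orientation system of the vector bundle $\widehat X$. Let $D\subseteq U$ be a disc bundle over $Z$ so large that $F_0<0$ on its boundary, and let $\hat u\in H_d(D,\partial D)$ be the Thom image of $u$. For admissible $K$ we define
\begin{equation}\label{cK}
c(K):=\inf\Big\{c>0\ \Big|\ \hat u\text{ vanishes in }H_d\big(\{F_K<c\},\{F_K<0\}\big)\Big\}\in[0,+\infty].
\end{equation}
This value is non-increasing in $K$.

\begin{lemma}\label{bounds}
We have $c(K)>0$ for every admissible $K$. Moreover, there are constants $\ell$ and $A_0$, independent of $H$, $R$ and $N$, such that $c(0)\leq A_0(1+R)$ for all large $N$.
\end{lemma}

\begin{proof}
Let $z\in C_{k_0}$ lie over $x\in Z$, and let $\Delta$ be as in Lemma \ref{const}. Suppose $0<c<\min_{\partial\Delta}F_K$. Then $\Delta\cap\{F_K<c\}$ is a properly embedded submanifold of $\{F_K<c\}$, of codimension $d$ and disjoint from $\{F_K<0\}$. Intersection with it defines a map
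$$H_d\big(\{F_K<c\},\{F_K<0\}\big)\longrightarrow H_0(\Delta)\cong H_0(\cL_x).$$
The disc $\Delta$ meets $D$ only at $z$, and transversally. So $\hat u$ is sent to $\pm u\cdot x\neq0$, which proves the first assertion.

By Proposition \ref{class}, $u$ already vanishes, relative to $Z_-$, in a compact family of paths parametrized by a finite complex. After a homotopy fixing the constant paths, all paths of the family are Lipschitz with a common constant $\ell$. For large $N$ we may replace them by their inscribed $N$-gons. On these $\Phi$ is bounded independently of $N$, and $|v_j|\leq\ell/N$. Consider a large disc bundle over this family of polygons. By \eqref{upper}, $F_0<A_0(1+R)$ on it for a suitable $A_0$, and $F_0<0$ on its sphere bundle. Over $Z_-$ we have $F_0\leq\Phi<0$. The Thom isomorphism now gives the second assertion.
\end{proof}

\section{A monotonicity argument}

We show that the minimax value drops by a definite amount across each interval without short chords. We then treat the remaining case and add up the contributions of all intervals.

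\subsection{The derivative of the minimax value.}

Consider the family \eqref{family}, with $N$ as in Proposition \ref{ps}, and write $c(s):=c(K+s\,b\circ H)$.

\begin{prop}\label{struwe}
If $c$ is finite near $s\in(0,T\varepsilon/2)$ and differentiable at $s$, then $c'(s)\leq-1/4$.
\end{prop}

\begin{proof}
Write $F=F^s$ and $c=c(s)>0$, and suppose that $c'(s)>-1/4$. Then $c(s-h)<c+h/4$ for all small $h>0$. Since $F^{s-h}=F+hI$, the class $\hat u$ vanishes in $H_d(\Omega_h,\{F<0\})$, where
$$\Omega_h:=\{F<c\}\cup\{F+hI<c+h/4\}.$$
At a point of $\Omega_h$ with $F\geq c$ we have $I<1/4$ and $F<c+h/4$.

Let $\cN$ be the neighborhood of $C_\kappa$ given by Lemma \ref{const} for the function $F$. Choose $\delta>0$ such that $\cN$ contains the closed $2\delta$-neighborhood of $C_\kappa$, and such that $I$ varies by less than $1/4$ over distances at most $\delta$. By Proposition \ref{ps}, $\|dF\|$ is bounded away from zero on the part of $\{I\leq1/2\}$ at distance at least $\delta$ from $C_\kappa$.

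Flow for time $\delta$ along the complete vector field $-\nabla F/\sqrt{1+\|\nabla F\|^2}$. A trajectory which starts in $\Omega_h\cap\{F\geq c\}$ stays in $\{I\leq1/2\}$. If its projection to $X$ comes within $\delta$ of $C_\kappa$, it ends in $\widehat\cN$. Otherwise $F$ drops along it by a positive amount independent of $h$. For small $h$ the flow therefore maps $\Omega_h$ into $\{F<c\}\cup\widehat\cN$. It preserves the sublevels of $F$, so $\hat u$ vanishes in $H_d(\{F<c\}\cup\widehat\cN,\{F<0\})$.

By excision, Lemma \ref{const} and \eqref{dim},
$$H_{d+1}\big(\{F<c\}\cup\widehat\cN,\{F<c\}\big)\cong H_{d+1}\big(\widehat\cN,\widehat\cN\cap\{F<c\}\big)=0 .$$
The exact sequence of the triple shows that $\hat u$ already vanishes in $H_d(\{F<c\},\{F<0\})$. Since homology has compact supports, it vanishes for some smaller value of $c$ as well. This contradicts \eqref{cK}.
\end{proof}

\subsection{Loops on aspherical manifolds.}\label{asph}

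Now let $Q_0=Q_1=\{x\}$ and let $M$ be aspherical. We use coefficients $\Z/2$. The lift of $\sigma$ to the universal cover has a primitive. We define $\Phi$ on every component of $\Omega M$ as the integral of this primitive along the lifted loop.

Let $X$ be the space with $N'=2N$ steps over the contractible loops, and let $u$ be the class of the constant loop. The value $c(K)$ in \eqref{cK} is still positive, and Proposition \ref{struwe} still applies to it, but it may be infinite.

Since $M$ is closed and aspherical, it has a non-contractible geodesic loop $\alpha$ at $x$. Let $X^\alpha$ be the space with $N'=N$ steps over the component of $\alpha$, and let $F^\alpha_K$ be its action. Append to a point of $X^\alpha$ the $N$-gon of $\alpha^{-1}$, with arbitrary momenta in the corresponding vector space $V$. This defines an embedding $J:X^\alpha\times V\to X$ with
$$F_K\circ J=F^\alpha_K+S,$$
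where the function $S:V\to\R$ does not depend on $K$.

Choose $\ell$ larger than the speed of $\alpha$ and of all loops in a fixed Lipschitz contraction of $\alpha*\alpha^{-1}$. As in \eqref{upper}, there is $B=A_0(1+R)>0$, with $A_0$ independent of $H$, $R$ and $N$, such that
\begin{itemize}
\item $F^\alpha_0\leq B$ on the fiber over $\alpha$,
\item $S\leq B$ on $V$,
\item $F_0\leq B$ over the contraction of $\alpha*\alpha^{-1}$.
\end{itemize}
All three functions tend to $-\infty$ along the fibers. Let $w$ be the relative class of a large ball in the fiber over $\alpha$, with $F^\alpha_0<-3B$ on its boundary. We define a second minimax value, again non-increasing in $K$:
$$c^\alpha(K):=\inf\Big\{c\in(-3B,2B)\ \Big|\ w\text{ vanishes in }H_{nN}\big(\{F^\alpha_K<2B\},\{F^\alpha_K<c\}\big)\Big\}\ \leq\ B .$$

\begin{lemma}\label{alt}
If $c^\alpha(K)<-B$, then $c(K)\leq3B$.
\end{lemma}

\begin{proof}
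Let $D_V\subseteq V$ be a large ball with $S<-2B$ on its boundary. Then $J$ maps the product of pairs
$$\big(\{F_K^\alpha<2B\},\{F_K^\alpha<-B\}\big)\times(D_V,\partial D_V)$$
to $(\{F_K<3B\},\{F_K<0\})$. By assumption $w\times[D_V]$ vanishes in the homology of this product. Its image under $J$ is the class of the fiber over $\alpha*\alpha^{-1}$. Moving this fiber along the contraction shows that the image equals $\hat u$.
\end{proof}

\begin{lemma}\label{struwe2}
Let $N$ be large. If, along the family \eqref{family}, $c^\alpha$ is differentiable at $s\in(0,T\varepsilon/2)$ and $c^\alpha(s)>-3B$, then its derivative at $s$ is at most $-1/4$.
\end{lemma}

\begin{proof}
Suppose not. Put $F=F^\alpha_{K+s\,b\circ H}$ and $c=c^\alpha(s)$, and define $\Omega_h$ as in the proof of Proposition \ref{struwe}. For small $h$ the class $w$ vanishes in $H_{nN}(\{F<2B\},\Omega_h)$. By the remark after Proposition \ref{ps}, $\|dF\|$ is bounded away from zero on $\{I\leq1/2\}\subseteq X^\alpha$. So the same flow pushes $\Omega_h$ into $\{F<c\}$. By compactness of supports, this contradicts the definition of $c^\alpha(s)$.
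\end{proof}

\subsection{Proof of the theorem and of the corollaries.}

In the case of Section \ref{asph} we put
$$e(K):=\max\{c^\alpha(K),-2B\}+\min\{c(K),4B\}.$$
In all other cases we put $e(K):=c(K)$ and $B:=A_0(1+R)$. The function $e$ is non-increasing in $K$ and takes values in an interval of length $7B$.

Along the family \eqref{family} it satisfies $de/ds\leq-1/4$ almost everywhere. When $e=c$ this is Proposition \ref{struwe}. In the aspherical case, at each $s$ we have $c^\alpha(s)\geq-B$ or, by Lemma \ref{alt}, $c(s)\leq3B$. So at almost every $s$ one of Lemma \ref{struwe2} and Proposition \ref{struwe} applies, while the other summand of $e$ is non-increasing. Integrating, we obtain for large $N$
\begin{equation}\label{drop}
e\Big(K+\frac{T\varepsilon}2\,b\circ H\Big)\ \leq\ e(K)-\frac{T\varepsilon}8 .
\end{equation}

Let $k_0=\kappa_0<\dots<\kappa_m=k_1$ be a partition, and put $\varepsilon_i=\kappa_{i+1}-\kappa_i$. Choose numbers $T_i\geq0$ such that $[\kappa_i,\kappa_{i+1}]$ is $T_i$-free whenever $T_i>0$. Let $b_i$ be the cut-off function of the $i$-th interval, and define
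$$K_m:=0,\qquad K_i:=K_{i+1}+\frac{T_i\varepsilon_i}2\,b_i\circ H .$$
Only intervals above $\kappa_{i+1}$ contribute to $K_{i+1}$. So for one sufficiently large $N$, inequality \eqref{drop} applies to every step with $T_i>0$. Adding up,
\begin{equation}\label{sum}
\sum_iT_i\,\varepsilon_i\ \leq\ 8\big(e(0)-e(K_0)\big)\ \leq\ 56\,A_0(1+R).
\end{equation}

By Sard's theorem, the critical values of $H|_C$ in $[k_0,k_1]$ form a closed null set. Redefine $\tau_H$ to be zero on this set. By Lemma \ref{short} and the compactness of $\{H\leq k_1\}$, the resulting function is lower semicontinuous. Its integral is therefore the supremum of its lower Riemann sums. Each of these is approximated by sums of the form \eqref{sum}. This proves \eqref{main} with $A=56A_0$. \hfill$\Box$

\medskip
Parts (a) and (c) of Corollary \ref{cor1} follow from case (4) of the theorem, since a proper submanifold of a sphere misses a point. Part (b) follows from case (1) and the Hurewicz theorem.

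For Corollary \ref{cor2}(a), let $H$ be a test function for the relative capacity of a subset of $\{|p|<R\}$. After a change of sign and the addition of a constant if necessary, $H$ takes values in $[0,m]$, vanishes at a point of $L$, equals $m$ outside a compact subset of $\{|p|<R\}$, and has no non-constant chord of time at most $1$. Then $\tau_H\geq1$ almost everywhere on $(0,m)$. Letting $k_1\uparrow m$ in \eqref{main} gives $m\leq A(1+R)$.

For Corollary \ref{cor2}(b), choose a proper function $H$, bounded from below, whose levels near $0$ are the images of $\Sigma=H^{-1}(0)$ under the Liouville flow. By the theorem one of these levels carries a chord. The Liouville flow preserves $L$ and maps characteristics to characteristics, so $\Sigma$ carries a chord as well. \hfill$\Box$

\end{document}
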